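\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem*{notation}{Notation}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codeg}{codeg}
\title{The third weight of generalized Reed-Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The two smallest weights of a generalized Reed-Muller code over $\F_q$ are known for all parameters, but the third has been known only in special ranges.
We determine it for every $q\geq 3$, every order and every number of variables.
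The main step shows that codewords of small weight are products of linear polynomials.
\end{abstract}

\section{Introduction}
Let $R_q(r,m)$ be the generalized Reed-Muller code, which consists of the functions $\F_q^m\to\F_q$ of degree at most $r$, and let $W_1<W_2<W_3$ be its three smallest nonzero weights.
The low weights of the binary codes are classical \cite{kta}, so we assume $q\geq3$ throughout, and write
\[
r=a(q-1)+b,\qquad 0\leq a\leq m-1,\quad 1\leq b\leq q-1 .
\]
Then $W_1=(q-b)q^{m-a-1}$ \cite{klp,dgm}, and $W_2$ was determined by Erickson, Geil, Rolland and Bruen \cite{eri,gei,rol,bru}.

Leducq \cite{led} found $W_3$ for $b=2$ and for small $b\geq3$, no larger than about $q/3$. Under some restrictions on $q$, she reduced the range $2\leq b\leq (q+3)/2$ to a problem in two variables. For larger $b$ she asked whether $W_3$ is the minimum weight of $R_q(r-1,m)$.
More recent papers \cite{sxs,llw} give the weight spectra of particular families, such as $a=m-2$, $b=3$.
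Our purpose is to determine $W_3$ in all cases.

\begin{itheorem}\label{main}
Let $q\geq3$ and $2\leq r\leq m(q-1)$.
If $a\leq m-2$, then $W_3=c_3\,q^{m-a-2}$, where $c_3$ is as follows.
\begin{enumerate}[{\rm (i)}]
\item If $b=1$, then $c_3=9$ for $q=3$, $c_3=18$ for $q=4$, and $c_3=2q(q-2)$ for $q\geq5$.
\item If $b=2$, then $c_3=q^2-q-1$.
\item If $b=3$, then $c_3=q^2-3q+3$ for $a=m-2$, and $c_3=(q-1)^3/q$ for $a\leq m-3$.
\item If $4\leq b\leq q-2$, then $c_3=\min\{(q-b+2)(q-2),\,(q-b+1)q\}$.
\item If $b=q-1\geq4$, then $c_3=2q-1$.
\end{enumerate}
If $a=m-1$, then $W_3=q-b+2$ for $b\geq2$, and $W_3=\max\{q+1,\,2q-4\}$ for $b=1$.
\end{itheorem}

Thus, when $a\leq m-2$, the answer to Leducq's question is affirmative for $(q+4)/2\leq b\leq q-2$ and negative for $b=q-1$.
Most of the values above appear in \cite{led} as upper bounds, and the case $a=m-1$, $b\geq2$ is in \cite{gei}.
For $b\geq2$ the lower bounds come from a structure theorem.

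\begin{itheorem}\label{structure}
Let $a\leq m-2$ and $b\geq2$. Put
\[
T=\begin{cases}
(q-b+1)q & \text{if } (q+4)/2\leq b\leq q-2,\\
(q-b+1)q-1 & \text{otherwise.}
\end{cases}
\]
Then, in suitable affine coordinates, a nonzero codeword of $R_q(r,m)$ of weight less than $Tq^{m-a-2}$ is
\[
(1-x_1^{q-1})\cdots(1-x_a^{q-1})\,l_1\cdots l_b ,
\]
where $l_1,\dots,l_b$ are pairwise non-proportional linear polynomials in $x_{a+1},\dots,x_m$.
\end{itheorem}

For $q$ very large in terms of $r$, Ballet and Rolland \cite{bal-rol} showed that low weight codewords are products of linear polynomials.
The number $T$ cannot be increased for $b=2$ or $b=q-1$, by the examples at the end of \S\ref{bgeq2}. Nor can it be increased for $b=\sqrt q+1$ and $a\leq m-3$, because a nonsingular Hermitian surface has $(q\sqrt q+1)q$ rational points off a non-tangent plane.

\begin{notation}
Polynomials, factors, points, lines and hyperplanes are defined over $\F_q$.
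A $j$-flat is an affine subspace of dimension $j$, and a linear polynomial has degree exactly $1$.

The degree of a function $f$ on $\F_q^m$ is that of its reduced polynomial. Its support is $\Supp f$, its weight is $|f|$, and its set of zeros is $Z(f)$.

We write $\#Y$ for the number of elements of a set $Y$, and $1_Y$ for its characteristic function.
\end{notation}

\section{Review of known results and basic tools}
\subsection{Plane curves}
We need the Sziklai bound of Homma and Kim, with some information on the case of equality.

\begin{proposition}\label{sziklai}
A projective plane curve of degree $d\leq q-1$ over $\F_q$ which contains no $\F_q$-line has at most $(d-1)q+1$ rational points. If it has exactly this number, then it is absolutely irreducible and its rational points are nonsingular.
\end{proposition}
\begin{proof}
See \cite{hk1,hk2,hk3} and \cite[Proposition 2.1 and Lemma 2.3]{hk4}.
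\end{proof}

The following fact is also well known; compare \cite[Proposition 1]{egh}.

\begin{lemma}\label{collinear}
Let $v_1,\dots,v_s$ represent distinct points of a projective space, where $e\geq1$ and $1\leq s\leq 2e+1$. Suppose that there are nonzero scalars $\gamma_i$ with $\sum_i\gamma_i\Phi(v_i)=0$ for all forms $\Phi$ of degree $e$. Then $s\geq e+2$ and the points are collinear.
\end{lemma}
\begin{proof}
Suppose that each line through $v_1$ contains at most $e$ of the other points. List those points line by line, and pair the $i$-th with the $(i+e)$-th when the latter exists. In this way they are covered by $e$ hyperplanes missing $v_1$, which contradicts $\gamma_1\neq0$.

So a line contains at least $e+2$ of the points. If some $v_i$ were off this line, the remaining points would be covered by one hyperplane through the line and at most $e-2$ others, all missing $v_i$. This contradicts $\gamma_i\neq0$.
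\end{proof}

\subsection{Reed-Muller codes}
For a function $f$ on $\F_q^m$, put $\codeg f=m(q-1)-\deg f$, with $\codeg 0=\infty$.
By the duality of Reed-Muller codes \cite{dgm}, $\codeg f\geq e$ if and only if $\sum_P f(P)g(P)=0$ for all $g$ of degree less than $e$. We shall use three consequences freely.
\begin{enumerate}[(a)]
\item $\codeg(gf)\geq\codeg f-\deg g$.
\item If $\Supp f$ lies in a flat $A$, then $f$ has the same codegree as the function $f|_A$ on $A$.
\item Let $\pi$ be an affine map, and $\pi_*f$ the function obtained by summing $f$ over the fibres of $\pi$. Then $\codeg\pi_*f\geq\codeg f$ and $|\pi_*f|\leq|f|$.
\end{enumerate}
For $e=j(q-1)+u-1$ with $j\geq0$ and $1\leq u\leq q$, put $\mu(e)=uq^j$.

\begin{proposition}\label{firsttwo}
Let $f\neq0$ and $\codeg f\geq e=j(q-1)+u-1$, where $j\geq0$ and $1\leq u\leq q-1$.
\begin{enumerate}[{\rm (i)}]
\item $|f|\geq\mu(e)$. If equality holds, then $\Supp f$ consists of $u$ parallel $j$-flats in a flat of dimension at most $j+1$, and $f$ is constant on each of them.
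\item If $|f|>\mu(e)$, then
\[
|f|\geq\begin{cases}
(u+1)(q-1)q^{j-1} & \text{if } u\leq q-2,\\
q^{j+1} & \text{if } u=q-1,\ q\geq4,\\
8\cdot3^{j-1} & \text{if } u=2,\ q=3.
\end{cases}
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), see \cite{klp,dgm}. Part (ii) is trivial for $j=0$. For $j\geq1$ it is the theorem on the second weight \cite{eri,gei,rol,bru}, summarized in \cite[\S4.1]{bal-rol}.
\end{proof}

When $e$ is understood, we call $f$ \emph{minimal} if $|f|=\mu(e)$. For $j\geq1$ and codes of order at least $2$, the bounds in (ii) are the exact values of $W_2$.

The \emph{slices} of $f$ with respect to a linear polynomial $x$ are the nonzero functions among the $1_{\{x=\xi\}}f$, $\xi\in\F_q$. Arguments like the next one go back to Erickson \cite{eri} and are used throughout \cite{led}.

\begin{lemma}\label{slices}
Let $\codeg f\geq e$, and let $x$ take exactly $v$ values on $\Supp f$.
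\begin{enumerate}[{\rm (i)}]
\item Every slice has codegree at least $e-v+1$.
\item If $v\geq2$ and $\codeg(xf)\geq e$, then every slice has codegree at least $e-v+2$. If moreover $e=j(q-1)$, then $|f|\geq2q^j$.
\item Suppose that $e=j(q-1)+v-1$ and that the support of one slice is a $j$-flat $B$. Then the support of any other slice either is a translate of $B$ or has at least $2q^j$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to a scalar, a slice is the product of $f$ and $v-1$ factors $x-\xi$, which gives (i).

In (ii), the codegree is still at least $e$ after the first factor. If $e=j(q-1)$ with $j\geq1$, it follows that $|f|\geq v(q-v+2)q^{j-1}\geq2q^j$. If $j=0$, then $|f|\geq v\geq2$.

For (iii), let $f'$ be another slice and $y$ a linear polynomial vanishing on $B$. Up to a scalar, $yf'$ is the product of $yf$ and $v-2$ factors $x-\xi$. Hence both $f'$ and $yf'$ have codegree at least $j(q-1)$. If some such $y$ is not constant on $\Supp f'$, then (ii) applies to $f'$. Otherwise $\Supp f'$ lies in a translate of $B$, and fills it because $|f'|\geq q^j$.
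\end{proof}

\begin{lemma}\label{projection}
Let $f\neq0$ be a function on $\F_q^m$ with $\codeg f\geq e\geq1$, $|f|\leq q^{m-1}$ and $|f|<\mu(e)+\mu(e-1)$.
Then $\pi_*f\neq0$ for some projection $\pi:\F_q^m\to\F_q^{m-1}$.
For any such $\pi$, if $\Supp\pi_*f$ lies in a hyperplane, then so does $\Supp f$.
\end{lemma}
\begin{proof}
At least $q^{m-1}$ lines pass through a point of $\Supp f$, so one of them contains no other point of $\Supp f$. Project along it.

If $\Supp\pi_*f$ lies in a hyperplane, then its inverse image $\{l=0\}$ contains at least $\mu(e)$ points of $\Supp f$. So $|lf|<\mu(e-1)$, and $lf=0$.
\end{proof}

\section{Hypersurfaces with many points}
Here we prove Theorem~\ref{structure} for $a=0$.
In this section $n\geq2$, $2\leq d\leq q-1$ and $t=q-d$. Polynomials of degree less than $q$ are identified with the functions they define.
The count of hyperplane sections through a flat in Proposition~\ref{split} and the count of tangents in Lemma~\ref{leading} adapt arguments of Homma and Kim \cite[\S3]{hk4}.

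\begin{proposition}\label{split}
Let $f\neq0$ be a polynomial of degree at most $d$ in $n$ variables with
\[
\#Z(f)>((d-1)q+1)q^{n-2},\quad\text{that is,}\quad |f|<((t+1)q-1)q^{n-2}.
\]
Then $f$ is a product of $d$ pairwise non-proportional linear polynomials.
\end{proposition}
\begin{proof}
Since $\#Z(f)>(d-1)q^{n-1}$, the degree of $f$ is $d$ and no factor is repeated.
We use induction on $n$, and then on $d$. It suffices to find one linear factor, because the quotient by it has more than $((d-2)q+1)q^{n-2}$ zeros. For $n=2$, Proposition~\ref{sziklai} provides one.

Let $n\geq3$, and suppose that $f$ has no linear factor. Then $f|_H\neq0$ for every hyperplane $H$.
Some hyperplane contains more than $((d-1)q+1)q^{n-3}$ zeros. So by induction $Z(f)$ contains an $(n-2)$-flat.

Call $H$ thin if $f|_H$ is minimal, that is, of weight $tq^{n-2}$.
Let $\Pi$ be any $(n-2)$-flat in $Z(f)$. The $q+1$ hyperplanes through $\Pi$ partition $\Supp f$. If at most one of them were thin, Proposition~\ref{firsttwo} would give
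\[
|f|\geq tq^{n-2}+q\cdot(t+1)(q-1)q^{n-3}=((t+1)q-1)q^{n-2}.
\]
Hence $\Pi$ lies in at least two thin hyperplanes.

Take a thin hyperplane $H_0$. Then $Z(f)\cap H_0$ consists of $d$ translates $\Pi_1,\dots,\Pi_d$ of a vector subspace $U$ of dimension $n-2$. Choose a thin $H_i\neq H_0$ through each $\Pi_i$. As $d<q$, the flat $\Pi_i$ is one of the $d$ parallel flats forming $Z(f)\cap H_i$. Therefore $f$ is $U$-invariant on each of the distinct hyperplanes $H_0,\dots,H_d$.
For $w\in U$, the polynomial $f(x+w)-f(x)$ is then divisible by $d+1$ non-proportional linear polynomials, so it is zero. Thus $f$ depends on only two coordinates, and the case $n=2$ gives a contradiction.
\end{proof}

\begin{definition}
A product of $d$ pairwise non-proportional linear polynomials is \emph{special} if its hyperplanes are of one of the following types:
\begin{enumerate}[(I)]
\item all are parallel;
\item all contain a common $(n-2)$-flat;
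\item $d-1$ of them are parallel, and the last is not parallel to these.
\end{enumerate}
The weight is $tq^{n-1}$ for type I, and $(t+1)(q-1)q^{n-2}$ for types II and III.
\end{definition}

\begin{lemma}\label{arrangement}
Let $f$ be a product of $d$ pairwise non-proportional linear polynomials which is not special, so that $d\geq3$.
\begin{enumerate}[{\rm (i)}]
\item Let $d=3$. If the linear parts of the factors are independent, then $|f|=(q-1)^3q^{n-3}$. Otherwise $|f|=(q^2-3q+3)q^{n-2}$.
\item If $d\geq4$, then $|f|\geq(t+2)(q-2)q^{n-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding the hyperplane at infinity, we regard $\Supp f$ as the complement of $d+1$ hyperplanes of $\PP^n$. Let $s$ be the largest number of them through a subspace of codimension $2$. Since $f$ is not special, $s\leq d-1$.

If $s\geq3$, move one of those $s$ hyperplanes to infinity. The other $s-1$ become parallel. Counting on the remaining hyperplanes of their parallel class, we get
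\[
|f|\geq(q-s+1)(t+s-1)q^{n-2}\geq(t+2)(q-2)q^{n-2}.
\]

If $s=2$, any two of the affine hyperplanes share $q^{n-2}$ points, and any three share either $0$ or $q^{n-3}$. This gives (i). Each hyperplane after the third meets the union of the first three in at least $3q^{n-2}-3q^{n-3}\geq2q^{n-2}$ points. Hence
\[
|f|\geq\bigl(q^2-3q+2-(d-3)(q-2)\bigr)q^{n-2}=(t+2)(q-2)q^{n-2}. \qedhere
\]
\end{proof}

Two more lemmas allow us to improve Proposition~\ref{split} for large $d$. The first uses the auxiliary curve of St\"ohr and Voloch \cite{sv}.

\begin{lemma}\label{affinecurve}
Let $3\leq d\leq q-2$. A polynomial $g(x,y)$ of degree $d$ without linear factors has at most $(d-1)q$ zeros in $\F_q^2$.
\end{lemma}
\begin{proof}
Suppose not. By Proposition~\ref{sziklai}, $g$ is absolutely irreducible and has exactly $N=(d-1)q+1$ zeros, all nonsingular. Put
\[
h=(x^q-x)g_x+(y^q-y)g_y .
\]
At a point of $Z(g)$, the polynomial $h$ vanishes and its linear part is the negative of that of $g$. So the two curves meet there with multiplicity at least $2$. Since
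\[
d(d+q-1)-2N=(d-2)(d+1-q)<0,
\]
B\'ezout's theorem gives $h=\rho g$ with $\deg\rho\leq q-1$.

Now $\rho=-1$ on $Z(g)$. Also $\rho=0$ on the rest of $\F_q^2$, because $h$ vanishes on $\F_q^2$. The values of $\rho$ sum to $0$, as $\deg\rho<2(q-1)$. Hence $N=0$ in $\F_q$, whereas $N\equiv1\pmod q$.
\end{proof}

\begin{lemma}\label{leading}
Let $n\geq3$ and $4\leq d\leq q-1$. Let $G$ be a form of degree $d$ on $\PP^{n-1}$. Suppose that its restriction to every hyperplane is a nonzero multiple of $l^d$, of $l^{d-1}l'$, or of a product of $d$ non-proportional members of a pencil of linear forms. Then $q=(d-1)^2$ or $q=(d-2)^2$.
\end{lemma}
\begin{proof}
On a line where $G$ is not identically zero, its roots are rational, with multiplicities $(d)$, $(d-1,1)$ or $(1,\dots,1)$.

First we show that $\{G=0\}$ has no singular rational point $P$. The equation of the tangent cone at $P$ has degree less than $q$, so some line through $P$ is not in this cone. Hence the multiplicity of $P$ would be at least $d-1$, and in suitable coordinates
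\[
G=zG_{d-1}+G_d ,
\]
with $G_{d-1}$ and $G_d$ forms in the other $n-1$ variables.
For each of the $q^{n-1}$ linear forms $\lambda$ in those variables, zero included, $\Phi_\lambda=\lambda G_{d-1}+G_d$ is a product of linear forms. A linear factor $l$ of $\Phi_\lambda$ does not divide $G_{d-1}$, for otherwise it would divide $G$.
Since $\Phi_\lambda-\Phi_{\lambda'}=(\lambda-\lambda')G_{d-1}$, a given $l$ divides at most $q$ of the $\Phi_\lambda$, and $l^d$ divides at most one.
Up to scalars there are $\theta=(q^{n-1}-1)/(q-1)$ forms $l$. Counting the pairs $(l,\lambda)$ with $l\mid\Phi_\lambda$ gives $2q^{n-1}-\theta\leq q\theta$, which is false for $q\geq3$.

If $n\geq4$, every hyperplane section has a singular rational point. So every hyperplane is tangent to $\{G=0\}$ at a rational point, and distinct hyperplanes give distinct points. Then $G$ vanishes at all points of $\PP^{n-1}(\F_q)$, which is impossible as $d<q$.

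Hence $n=3$. Let $N$ be the number of rational points of the curve. Each line either is the tangent at exactly one of them or contains $d$ of them.
For a rational point $P$ of the curve, let $\iota\in\{0,1\}$ be the number of other such points on its tangent, and $\kappa$ the number of other such points whose tangent contains $P$. The lines through $P$ give
\[
N=1+\iota+\kappa+(q-\kappa)(d-1).
\]
Thus $(d-2)\kappa-\iota$ is independent of $P$. Since $d-2\geq2$, so are $\iota$ and $\kappa$. Their sums over all $P$ agree, so $\kappa=\iota$. Counting all lines, we obtain
\[
N=(d-1)q+1-\iota(d-3),\qquad N+\frac{N(q-\iota)}{d}=q^2+q+1 .
\]
These equations reduce to $q(q-(d-1)^2)=0$ if $\iota=0$, and to $(q-1)(q-(d-2)^2)=0$ if $\iota=1$.
\end{proof}

\begin{proposition}\label{large}
Let $(q+4)/2\leq d\leq q-2$. A nonzero polynomial $f$ of degree at most $d$ in $n$ variables with $|f|<(t+1)q^{n-1}$ is special of degree $d$.
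\end{proposition}
\begin{proof}
The assumption on $d$ gives $q\geq8$ and
\begin{equation}\label{range}
|f|<(t+1)q^{n-1}\leq(t+2)(q-2)q^{n-2}.
\end{equation}
Also $\#Z(f)>(d-1)q^{n-1}$, so $\deg f=d$ and no factor is repeated. By Lemma~\ref{arrangement}, we only have to exclude $f=l_1\cdots l_e\,g$, where the $l_i$ are linear and $g$ has degree $\delta=d-e\geq2$ and no linear factor.

Proposition~\ref{split} gives $\#Z(g)\leq((\delta-1)q+1)q^{n-2}$. If two of the hyperplanes $l_i=0$ met, we would have $\#Z(f)\leq(d-1)q^{n-1}$. So they are parallel. Counting on the other hyperplanes of their class gives $|f|\geq(q-e)(t+e)q^{n-2}$, which contradicts \eqref{range} for $2\leq e\leq d-2$.
Hence $e\leq1$ and $\delta\geq(q+2)/2\geq5$.

We use induction on $n$. For $n=2$ we have $\#Z(g)>(\delta-1)q$, contrary to Lemma~\ref{affinecurve}.
Let $n\geq3$. We claim that every parallel class contains a hyperplane $H$ such that $g|_H$ is special of degree $\delta$.

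If $f$ vanishes on no member of the class, take $H$ on which $f$ has weight less than $(t+1)q^{n-2}$. Then $f|_H$ is special by induction, and so is $g|_H$.
Otherwise $e=1$ and the class is that of $l_1=0$. If $g$ were minimal on none of the other $q-1$ members, then $|f|\geq(t+2)(q-1)^2q^{n-3}$, contrary to \eqref{range}. This proves the claim.

The leading form of $g$ therefore satisfies the hypothesis of Lemma~\ref{leading}. So $q\geq9$ is a square and $\delta\leq\sqrt q+2<(q+2)/2$, a contradiction.
\end{proof}

\section{The third weight}
\begin{setting}
Put $k=m-a-1$, $t=q-b$, $Q=q^{k-1}$ and $E=k(q-1)+t-1$. Then $R_q(r,m)$ consists of the functions of codegree at least $E$. We denote by $f$ a nonzero such function, and by $S$ its support. In an induction on $m$, the numbers $k$ and $t$ stay fixed.
\end{setting}

If $k\geq1$, then by Lemma~\ref{slices}(i) a hyperplane which meets $S$ contains at least $\mu(E-q+1)=tQ$ points of $S$.

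\subsection{$b=1$, $q\geq5$}
A function on a vector space is called \emph{almost linear} if it equals $\alpha+1_M\beta$, where $\alpha$ and $\beta$ are linear functionals and $M$ is a vector subspace of codimension $1$. This property passes to nonzero subspaces.

\begin{lemma}\label{almostlinear}
Let $q\geq5$, and let $F$ be the function given by a form of degree $q$ on a vector space $V$ with $\dim V\geq3$. If $F$ is almost linear on each subspace of codimension $1$, then it is almost linear on $V$.
\end{lemma}
\begin{proof}
We use the language of $\PP(V)$. On each line $L$, the function $F$ agrees with a unique linear functional $\alpha_L$ outside at most one point. If there is such a point, we call it exceptional for $L$ and represent it by a vector $v_L$.

Suppose first that $\dim V=3$. We claim that there are a point $P$, a line $M\not\ni P$ and a linear functional $\beta$ such that $F_1=F-1_M\beta$ is linear on every line through $P$.
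This is clear if no line has an exceptional point. Otherwise choose $P$ on a line which has one, with $P$ different from it.

Let $\Phi$ be a form of degree $q-2$. Then $F\Phi$ and $\alpha_L\Phi$ are functions of projective points. Because their degrees are $2(q-1)$ and $q-1$, the first sums to zero over the plane, and the second over $L$. Summing $F\Phi$ over the lines through $P$ gives
\[
\sum_{L\ni P}\bigl(F(v_L)-\alpha_L(v_L)\bigr)\Phi(v_L)=0 ,
\]
where lines without an exceptional point are omitted.
After the terms at $P$ are combined, this is a nontrivial relation among at most $q+1\leq2(q-2)+1$ points. By Lemma~\ref{collinear}, it involves at least $q$ points, all on a line $M$.

Those of the points which differ from $P$ lie on distinct lines through $P$, so $P\notin M$. At most one line through $P$ remains, and $P$ is not exceptional for it, since that term could not cancel. Thus all exceptional points of lines through $P$ lie on $M$.
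For $v\in M$ put $\beta(v)=F(v)-\alpha_{Pv}(v)$. Then $\sum_M\beta\Phi=0$ for all $\Phi$. The functions on $M$ that are homogeneous of degree $1$ and have this property form a space of dimension $(q+1)-(q-1)=2$, so they are the linear functionals. This proves the claim.

After subtracting a linear functional, we may assume that $F_1$ vanishes at $P$, and on $M$ outside one point $R$. Being linear on the lines through $P$, it is then $1_{M'}\beta'$, with $M'=PR$ and $\beta'$ linear. So $F=\alpha+1_M\beta+1_{M'}\beta'$.
If both of the last two terms were nonzero, then on a suitable line $F-\alpha$ would be nonzero at exactly two points. Such a function is not almost linear, as the line has at least six points. This settles the case $\dim V=3$.

Now let $\dim V\geq4$, so that $F$ is almost linear on every plane. If no line has an exceptional point, then $F$ is linear. Otherwise let $P$ be exceptional for some line, and call a line through $P$ bad if $P$ is exceptional for it.
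On a plane containing a bad line, $F=\alpha+1_M\beta$ with $P\in M$ and $\beta(P)\neq0$. So $M$ is the only line through $P$ in that plane which is not bad. It follows that the lines through $P$ which are not bad fill a hyperplane $\{y=0\}$.

Every line not in this hyperplane lies in a plane with a bad line, and on that plane $F$ agrees with a linear functional off $\{y=0\}$. Hence on the affine space $\{y=1\}$ the function $F$ is affine along every line, and so it is affine. Subtracting a linear functional, we may assume that $\Supp F\subset\{y=0\}$. Since $\deg F\leq q$, its restriction to $\{y=0\}$ has degree at most $1$, and so is linear.
\end{proof}

\begin{proposition}\label{bone}
Let $b=1$, $q\geq5$ and $k\geq0$. If $|f|<2(q-2)q^k$, then $S$ lies in a $(k+1)$-flat. Hence either $f$ is minimal, or $S$ is a $(k+1)$-flat on which $f$ is constant.
\end{proposition}
\begin{proof}
On a $(k+1)$-flat, codegree at least $E$ means degree at most $1$. So the second assertion follows from the first.
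We use induction on $k$, then on $m$, then on $|f|$. For $k=0$, apply Lemma~\ref{collinear} with $e=q-3$. Let $k\geq1$. The case $m=k+1$ is trivial, and for $m\geq k+3$ the assertion follows from Lemma~\ref{projection} and induction.

Let $m=k+2$, so that $\deg f\leq q$. Let $F$ be the homogeneous part of degree $q$ of $f$, possibly zero.
Each parallel class has a hyperplane $H$ on which $f$ has weight less than $2(q-2)q^{k-1}$. By induction on $k$, we have $f|_H=(1-l^{q-1})l'$ with $\deg l=1$ and $\deg l'\leq1$.
Two polynomials of degree at most $q$ which define the same function differ by a linear combination of the $x_i^q-x_i$. So comparing the parts of degree $q$ shows that $F$ is almost linear on the direction space of $H$.

By Lemma~\ref{almostlinear}, $F=\alpha+1_{\{y=0\}}\beta$. Then $yF=y\alpha$ as functions, whence $\deg(yf)\leq q$.
Let $\eta$ be a value of $y$ on $S$. The function $(y-\eta)f$ has codegree at least $E$ and smaller weight than $f$, so its support lies in a hyperplane.
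Thus $S\subset H_1\cup H_2$ for two hyperplanes. If $S$ lay in neither, the disjoint sets $S\setminus H_1$ and $S\setminus H_2$ would each have at least $\mu(E-1)=(q-2)q^k$ points, which is impossible.
\end{proof}

Since $b=1$ and $r\geq2$, we have $a\geq1$. Multiply $\prod_{i<a}(1-x_i^{q-1})$ by $q-2$ distinct factors $x_a-\xi$ and two distinct factors $x_{a+1}-\eta$. The result has degree $r$ and weight $2(q-2)q^k$. This proves Theorem~\ref{main} for $b=1$, $q\geq5$.

\subsection{$b\geq2$}\label{bgeq2}
\begin{proof}[Proof of Theorem~\ref{structure}]
We have $k\geq1$, $1\leq t\leq q-2$ and $|f|<TQ\leq\mu(E)+\mu(E-1)$.
We use induction on $m$. The case $m=k+1$ is given by Propositions~\ref{split} and~\ref{large}. For larger $m$ it suffices to show that $S$ lies in a hyperplane. For $m\geq k+3$ this follows from Lemma~\ref{projection} and induction.

So let $m=k+2$, and suppose that $S$ lies in no hyperplane. Choose a projection $\pi$ onto $\F_q^{k+1}$ with $\pi_*f\neq0$, and a linear polynomial $y$ which is not constant on its fibres. Put
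\[
\varphi=\pi_*f,\qquad\psi=\pi_*(yf),\qquad X=S\cap\pi^{-1}(Z(\varphi)),\qquad\varepsilon=|f|-|\varphi| .
\]
By the case $m=k+1$, the function $\varphi$ is a product of $b$ non-proportional linear polynomials. Also $\deg\psi\leq b+1$ and $\#X\leq\varepsilon$. A fibre which meets $X$ contains at least two points of $X$.
We identify functions on $\F_q^{k+1}$ with their pullbacks.

We first note that
\begin{equation}\label{lift}
\text{if $\psi=\lambda\varphi$ with $\deg\lambda\leq1$, then $\mu(E-1)\leq2\varepsilon$.}
\end{equation}
Indeed, the nonzero function $(y-\lambda)f$ then vanishes at each point of $S$ which is alone in its fibre. The other points of $S$ number at most $2(\#S-\#\pi(S))\leq2\varepsilon$.

\medskip
\noindent\emph{Step 1. If $\psi$ vanishes on $Z(\varphi)$, then $\psi=\lambda\varphi$ with $\deg\lambda\leq1$.}

For $t\geq2$ this holds because $\deg\psi<q$. Let $t=1$. Then $\varphi$ is not minimal, by Lemma~\ref{projection}. By Lemma~\ref{arrangement}, either $\varphi$ is of type II or III, or $q=4$ and $\varphi$ is a product of three coordinates. In the last case the reduced polynomial of $\psi$ is divisible by that product.

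In the other cases, $\Supp\varphi$ is the disjoint union of two parts, each obtained from a hyperplane $\{g_i=0\}$ by removing a $(k-1)$-flat. The functions $g_2\varphi$ and $g_2\psi$ are supported in $\{g_1=0\}$. There the first has degree $1$, and the second has degree at most $2$ and vanishes wherever the first does. So $g_2\psi=\lambda g_2\varphi$ with $\deg\lambda\leq1$.
Now $\psi-\lambda\varphi$ is supported in $\{g_2=0\}$. There it has degree at most $1$ and vanishes wherever the linear function $g_1\varphi$ does. Hence it is a scalar multiple of $g_1\varphi$.

\medskip
\noindent\emph{Step 2. If $\varphi$ is minimal, then $t=2$.}

Here $t\geq2$ by Lemma~\ref{projection}, so $q\geq4$. Moreover $\varepsilon<qQ$.
Suppose that $\psi$ is nonzero on exactly $j\geq1$ of the $b$ parallel hyperplanes of $Z(\varphi)$. It is divisible by the equations of the others, so it has degree at most $j+1$ on each of these $j$. As $j\leq q-2$, we get
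\[
\varepsilon\geq2j(q-1-j)Q\geq2(q-2)Q\geq qQ,
\]
a contradiction. So Step 1 and \eqref{lift} give $(t-1)qQ<2qQ$, that is, $t=2$.

\medskip
\noindent\emph{Step 3. If $\varphi$ is not minimal, then $t=2$, $q\geq8$ and $X\neq\emptyset$.}

Here $|\varphi|\geq(t+1)(q-1)Q$.
If $T=(t+1)q-1$, then $\varepsilon<tQ$. Since $X$ is a union of hyperplane sections of $S$, it is empty. Step 1 and \eqref{lift} give $\mu(E-1)<2tQ$. But $\mu(E-1)=(q-1)Q$ for $t=1$, and $\mu(E-1)=(t-1)qQ$ with $q\geq4$ for $t\geq2$. Both are impossible.

Hence $T=(t+1)q$, so that $q\geq8$, $t\geq2$ and $\varepsilon<(t+1)Q$. Since $(t-1)q\geq2(t+1)$, Step 1 and \eqref{lift} show that $\psi$ is nonzero on some hyperplane in $Z(\varphi)$. Its weight there is at least $(t-1)Q$. Therefore $2(t-1)Q\leq\#X<(t+1)Q$, and $t=2$.

\medskip
The theorem is now proved for $t\neq2$, in particular for $t=1$. From here on $t=2$, $q\geq4$, $E=k(q-1)+1$ and $|f|<3qQ$. The polynomial $\varphi$ is special, by Step 3 and Proposition~\ref{large}.

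\medskip
\noindent\emph{Step 4. Every linear polynomial takes at least three values on $S$.}

Suppose that one takes exactly two. Both slices have codegree at least $k(q-1)$. The lighter has weight less than $3qQ/2\leq2(q-1)Q$, so its support is a $k$-flat. The other has weight less than $2qQ$, so its support is a parallel $k$-flat by Lemma~\ref{slices}(iii). Then $S$ lies in a hyperplane, contrary to our assumption.

\medskip
\noindent\emph{Step 5. $\varphi$ is not of type II.}

Suppose it is. Then $q\geq8$ and $2Q\leq\#X\leq\varepsilon<3Q$. Let $g_1,g_2,g_3$ define the three hyperplanes of the pencil which do not lie in $Z(\varphi)$.
The function $g_1g_2g_3f$ is supported in $X$, and $\mu(E-3)=(q-2)Q>\#X$. So it is zero, and hence $g_1=g_2=g_3=0$ on $X$.

The three hyperplanes divide $S\setminus X$ into three parts. Each has at least $(q-1)Q$ points, and together they have fewer than $(3q-2)Q$. Let the third be the largest. Then
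\[
2(q-1)Q\leq|g_3f|<\tfrac23(3q-2)Q<(2q-1)Q .
\]
By the case $t=1$, the support of $g_3f$ lies in a hyperplane $\{l=0\}$. So $0<|lf|<(q+2)Q\leq2(q-1)Q$, and $\Supp(lf)$ is a $k$-flat by Proposition~\ref{firsttwo}. Having no zero on this flat, $l$ is constant on it. This contradicts Step 4.

\medskip
\noindent\emph{Step 6. $\varphi$ is not of type I or III.}

Suppose it is. Let $x$ be a linear polynomial which is constant on the parallel hyperplanes of $\varphi$, and let it take $v\geq3$ values on $S$. Each slice has weight at least $(q+2-v)Q$.

For type I, exactly $v-2$ slices are supported in $X$, so $(v-2)(q+2-v)<T-2q$. This forces $v=3$ and $T=3q$, so that $q\geq8$.
For type III, we have $q\geq8$, and $v-3$ slices are supported in $X$. So $(v-3)(q+2-v)<3$, and again $v=3$.
In both cases $X\neq\emptyset$ and $3(q-1)Q<|f|<3qQ$.

The three slices have codegree at least $E-2=(k-1)(q-1)+q-2$. One of them, $f_1$, has weight less than $qQ$ and so is minimal. Another, $f_2$, is not minimal, and $|f_2|<(q+2)Q\leq2(q-2)Q$. By Proposition~\ref{bone}, $f_2$ is a multiple of the characteristic function of a $k$-flat, so $\codeg f_2=E-1$.
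Let $\xi$ be the value of $x$ on the third slice. Then $(x-\xi)f$ has codegree at least $E-1$, and it is a combination of $f_1$ and $f_2$ with nonzero coefficients. Hence $\codeg f_1\geq E-1$ and $|f_1|\geq qQ$. This contradiction completes the proof.
\end{proof}

We now deduce Theorem~\ref{main} for $b\geq2$. Let $k\geq1$. In each case $c_3\leq T$. So by Theorem~\ref{structure} and Lemma~\ref{arrangement}, a nonzero codeword of weight less than $c_3Q$ comes from a special polynomial, and has weight $W_1$ or $W_2$.

The weight $c_3Q$ is attained by $\prod_{i\leq a}(1-x_i^{q-1})$ times one of the following polynomials in further variables $x,y,z$:
\begin{itemize}
\item $\nu(x,y)-1$, with $\nu$ an anisotropic quadratic form, if $b=2$;
\item $xy(x+y-1)$ or $xyz$, if $b=3$;
\item a product of $b-2$ distinct factors $x-\xi$ and two distinct factors $y-\eta$, or a product of $b-1$ distinct factors $x-\xi$, if $4\leq b\leq q-2$;
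\item $(1-x^{q-1})+\gamma(1-y^{q-1})$ with $\gamma\neq0,-1$, if $b=q-1$.
\end{itemize}
For $k=0$, polynomials in one variable with $b$, $b-1$ and $b-2$ roots give the consecutive weights $t$, $t+1$ and $t+2$.

\subsection{$b=1$, $q=3$ or $4$}
Put $(c_2,c_3)=(8,9)$ for $q=3$, and $(c_2,c_3)=(16,18)$ for $q=4$. Note that $c_3Q\leq\mu(E)+\mu(E-1)$.

\begin{proposition}\label{smallq}
Let $b=1$, $q\in\{3,4\}$, $m\geq k+2$ and $|f|<c_3Q$. Then
\begin{enumerate}[{\rm (i)}]
\item some hyperplane is disjoint from $S${\rm ;}
\item $f$ is minimal or $|f|=c_2Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $k$, and then on $m$. If $k=0$, then $2\leq|f|\leq q$ and (ii) is clear. A linear polynomial which takes the same value at two points of $S$ omits a value on $S$, which gives (i). Let $k\geq1$.

\medskip
\noindent\emph{Proof of} (i). Suppose that every hyperplane meets $S$, and hence contains at least $(q-1)Q$ of its points.

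If $m\geq k+3$, take $\pi_*f\neq0$. By induction its support misses a hyperplane, so $|\pi_*f|<(c_3-q+1)Q<c_2Q$. Thus $\pi_*f$ is minimal. Lemma~\ref{projection} then puts $S$ in a hyperplane, a contradiction.

So $m=k+2$. Some hyperplane contains fewer than $c_3Q/q$ points of $S$, so by induction on $k$ the set $S$ misses a $k$-flat. Since $(q+1)c_2/q>c_3$, the restriction of $f$ to one of the hyperplanes through this flat is minimal. In suitable coordinates $x,y,z=(z_1,\dots,z_k)$ we therefore have
\[
f=(1-y^{q-1})z_1+xg,\qquad\deg g\leq q-1 .
\]
Put $f_{\xi\eta}(z)=f(\xi,\eta,z)$. The $q(q-1)$ functions $f_{\xi\eta}$ with $\xi\neq0$ have total weight less than $(c_3-q+1)Q$, which is $7Q$ or $15Q$. Their part of degree $q-1$ is $\xi\Gamma(z)$, for a form $\Gamma$ independent of $\xi$ and $\eta$.

Suppose that $\Gamma\neq0$. These functions are nonzero and their average weight is less than $2(q-1)Q/q$. So one of them is minimal, and $\Gamma=\gamma w^{q-1}$ for a linear form $w$ in $z$. Hence $\deg(wf_{\xi\eta})\leq q-1$ for all of them.
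By Lemma~\ref{slices}(ii), each either is supported on a hyperplane where $w$ is constant or has weight at least $2Q$. By the bound on the total weight, fewer than $q-1$ are of the second kind. So for some $\xi\neq0$ and all $\eta$,
\[
f_{\xi\eta}=\xi\gamma\bigl((w-w_\eta)^{q-1}-1\bigr),\qquad w_\eta\in\F_q .
\]
If $q=4$, the sum of these functions over $\eta$ is $\xi\gamma(\sigma w^2+\sigma^2w)$ plus a constant, where $\sigma=\sum_\eta w_\eta$. But the expression for $f$ shows that the sum is $z_1$ plus a constant, a contradiction.
If $q=3$, some line of the $(y,w)$-plane misses the three points $(\eta,w_\eta)$. So $S$ misses a $k$-flat in $\{x=\xi\}$. The four hyperplanes through it give $|f|\geq3Q+3\cdot2Q=9Q$, again a contradiction.

Suppose that $\Gamma=0$. Then each nonzero $f_{\xi\eta}$ has weight at least $2Q$. The functions $f_\xi=f(\xi,y,z)$ and $yf_\xi$ both have degree at most $q$.
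If $y$ takes exactly two values on $\Supp f_\xi$, then $|f_\xi|\geq2(q-1)Q$ by Lemma~\ref{slices}(ii). If it takes more, then $|f_\xi|\geq6Q\geq2(q-1)Q$.
Since $(q+2)(q-1)\geq c_3$, this happens for at most one $\xi$.

Hence there is $\xi_0$ such that the image of $S$ in the $(x,y)$-plane has just $q-1$ points off the line $x=\xi_0$. Each point $(\xi_0,\eta)$ lies on another line which misses those points, so $|f_{\xi_0\eta}|\geq(q-1)Q$ for all $\eta$. This gives $|f|\geq(2q-1)(q-1)Q>c_3Q$, and (i) is proved.

\medskip
\noindent\emph{Proof of} (ii). If $S$ lies in a hyperplane, we use induction on $m$; on a $(k+1)$-flat $f$ has degree at most $1$, and the assertion is clear. Otherwise, by (i), some linear polynomial $x$ takes $v$ values on $S$ with $2\leq v\leq q-1$. Let $f_1,\dots,f_v$ be the slices, in increasing order of weight.

\emph{The case $q=3$.} The two slices have codegree at least $2k$. By \S\ref{bgeq2}, each has weight $3Q$, $4Q$ or at least $5Q$. If $|f_1|=3Q$, then Lemma~\ref{slices}(iii) gives $|f_2|=3Q$. Otherwise $|f|=8Q$.

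\emph{The case $q=4$, $v=3$.} The slices have codegree at least $3k$, and $|f_1|<6Q$. By Proposition~\ref{firsttwo} and Lemma~\ref{slices}(iii), the supports of $f_1$ and $f_2$ are parallel $k$-flats $B_1$ and $B_2$, and $|f_3|<10Q$.
Let $B_3$ be the intersection of their span with the hyperplane of the third slice. Let $h$ be the minimal codeword with support $B_1\cup B_2\cup B_3$ which agrees with $f$ on $B_1$.

The function $f-h$ has at most two slices, each of weight at least $\mu(E-1)=8Q$. So it vanishes on $B_2$, and $f-h=f_3-\gamma1_{B_3}$ has weight less than $14Q$. If $f\neq h$, then $f-h$ is minimal, and it is supported on three parallel $k$-flats.
If $B_3$ is one of them, then $|f_3|$ is $8Q$ or $12Q$, and so $|f|=16Q$. If not, $B_3$ meets them in at most $3Q$ points, and $|f_3|\geq12Q+4Q-6Q=10Q$, which is impossible.

\emph{The case $q=4$, $v=2$.} By \S\ref{bgeq2}, each slice has weight $8Q$, $9Q$ or at least $11Q$. We only have to exclude $|f_1|=8Q$, $|f_2|=9Q$.
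In that case $f_1$ is invariant under a $k$-dimensional vector space $U$. By Theorem~\ref{structure}, $f_2$ is supported in a $(k+1)$-flat $A$, on which it is a product $l_1l_2$ of two coordinates.

For $w\in U$, the function $f(\cdot+w)-f=f_2(\cdot+w)-f_2$ has codegree at least $E+1=3(k+1)$. By Proposition~\ref{firsttwo} its weight is not $18Q$, so $w$ is parallel to $A$. The function is then constant on $A$, which forces the linear parts of $l_1$ and $l_2$ to vanish at $w$. Hence $\dim U\leq k-1$, a contradiction.
\end{proof}

It remains to exhibit the third weights. Here $a\geq1$, that is, $m\geq k+2$. For $k\geq1$, the weight $c_3Q$ is attained by $\prod_{i\leq a}(1-x_i^2)$ if $q=3$, and by $x_a(x_a+1)x_{a+1}x_{a+2}\prod_{i<a}(1-x_i^3)$ if $q=4$.

For $k=0$, the first two weights are $q-1$ and $q$. If $q=3$, the values $1,1,-1,-1$ at four points give a codeword of weight $4$. If $q=4$, take two minimal codewords on distinct lines whose supports share a point, and scale them so that they do not cancel there. Their sum has weight $5$. This completes the proof of Theorem~\ref{main}.

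\end{document}
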